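\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ub}{\overline{\mathfrak{u}}}
\newcommand{\gh}{\widehat{\mathfrak{g}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rloc}{\mathcal{R}^{\g,\p}_{\mathrm{loc}}}
\newcommand{\MM}{\mathbb{M}_{\sigma,k,\p}(V)}
\newcommand{\FF}{\mathbb{F}(V)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pol}{Pol}
\newcommand{\Res}{\mathop{\mathrm{Res}}\nolimits}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the geometric realization\\ of affine Kac-Moody algebras}
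\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the two main theorems of Futorny, Křižka and Somberg on free field realizations: the embedding of an affine Kac-Moody algebra into a Lie algebra of local differential operators, and the identification of the resulting Fock modules with generalized imaginary Verma modules. Both follow from one identity for the exponential series in the enveloping algebra. No commutator of the realizing fields has to be computed, and the isomorphism is given explicitly by symmetrization.
\end{abstract}

\tableofcontents


\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Free field realizations of an affine Kac-Moody algebra $\gh$ go back to M.\,Wakimoto \cite{W} and to B.\,Feigin and E.\,Frenkel \cite{FF}. For modules induced from the natural Borel subalgebra they were found by H.\,Jakobsen and V.\,Kac \cite{JK} and by B.\,Cox \cite{C}. V.\,Futorny, L.\,Křižka and P.\,Somberg \cite{FKS} treated all natural parabolic subalgebras at once. They gave an explicit embedding $\pi$ of $\gh$ into a Lie algebra $\Rloc$ of local differential operators, and showed that the resulting Fock modules are the generalized imaginary Verma modules. Their proof splits the commutator of two fields into three parts and checks each by a calculation with delta functions and derivatives of exponentials. The module structure and the isomorphism then need separate arguments. For later developments see \cite{GKMOS}.

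The purpose of this note is to derive these results from one observation. Let $u$ run over the opposite nilradical in $\gh$. The Lie algebra $\Rloc$ acts on $U(\gh)$-valued functions of $u$ by differentiation and right multiplication, and
\begin{center}
\emph{$\pi(a)$ is the only element of $\Rloc$ that sends $e^u$ to $-a\,e^u$.}
\end{center}
Left multiplications commute with this action, so $\pi$ is a homomorphism. Up to the sign of $u$, the series $e^u$ is the symmetrization of a joint eigenvector of the annihilation operators in the Fock space, so symmetrization gives the isomorphism. The central extension is already contained in $U(\gh)$, and no cocycle identity has to be checked. The only theorem we quote is that of Poincar\'e, Birkhoff and Witt (PBW).

The ingredients are classical. Lemma \ref{lem:exp} is the usual formula for the differential of the exponential map, with its usual proof. The description of multiplication in an enveloping algebra through symmetrization is due to F.\,Berezin \cite{B}, and was developed in \cite{P,DP,DMSS}. The closest earlier work is that of V.\,Molotkov \cite{M}, who extended results of I.\,Kantor and realized arbitrary induced and coinduced modules by differential operators in the symmetrized basis, using linearly topologized spaces of formal series. H.\,Zhao \cite[\S2.3]{Z} applies symmetrization and the differential of the exponential map to the Virasoro vacuum module. The finite-dimensional formula was derived from $\mathcal{D}$-modules in \cite{KS}, and explicit parabolic Wakimoto currents from Hamiltonian reduction in \cite{dBF}. We claim no novelty for the formulas or for the use of $e^u$ as a generating series. Our contribution is the direct passage from this series to the theorems of \cite{FKS}, including the commutation relations in $\Rloc$ itself and the local form of the fields.

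Sections \ref{sec1} and \ref{sec2} recall the objects of \cite{FKS} and describe them as functions of $u$. Section \ref{sec3} contains the proofs, and Section \ref{sec4} works out the case of $\widehat{\mathfrak{sl}}(2,\C)$.

The main results are Theorem \ref{thm:embedding}, which contains Theorems 3.3 and 3.6 of \cite{FKS}, and Theorem \ref{thm:iso}, which together with Proposition \ref{prop:top} contains Theorems 3.14 and 3.15 there. The numbering is that of the arXiv version.

Tensor products are algebraic and taken over $\C$ unless indicated otherwise. Topology enters the proofs only in Section \ref{sec:top}. There $\C$ is discrete and, as usual in this subject, topologies are Hausdorff and linear, so that open subspaces form a basis of neighbourhoods of $0$.


\section{Affine Kac-Moody algebras}
\label{sec1}

Let $\g$ be a complex simple Lie algebra with normalized invariant form $(\cdot\,,\cdot)$. Let $\p=\mathfrak{l}\oplus\mathfrak{u}$ be a standard parabolic subalgebra and $\ub$ the opposite nilradical. Then $\g=\ub\oplus\p$, and $\ub$ is orthogonal to $\ub\oplus\mathfrak{l}$. Fix a basis $\{f_\alpha;\,\alpha\in\Delta(\mathfrak{u})\}$ of $\ub$.

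Put $\K=\C(\!(t)\!)$. We extend the form and the bracket $\K$-bilinearly to $\g\otimes\K$, and denote this bracket by $[\cdot\,,\cdot]_0$ and its adjoint action by $\ad_0$. The affine Kac-Moody algebra is $\gh=\g\otimes\K\oplus\C c$, with $c$ central and
\begin{equation}\label{eq:bracket}
  [x,y]=[x,y]_0+\Res_{t=0}(x',y)\,dt\;c, \qquad x,y\in\g\otimes\K,
\end{equation}
where $x'=dx/dt$. For $a\in\g$ we write $a_n=a\otimes t^n$ and $a(z)=\sum_{n\in\Z}a_nz^{-n-1}$.

We have a decomposition $\gh=N\oplus P$ into the subalgebras
\begin{equation}
  N=\ub_{\mathrm{nat}}=\ub\otimes\K, \qquad P=\p_{\mathrm{nat}}=\p\otimes\K\oplus\C c.
\end{equation}
The components of $a\in\gh$ are denoted by $a_N$ and $a_P$, and the coefficient of $f_\alpha\otimes t^n$ in $y\in N$ by $[y]_{\alpha,n}$. For $u\in N$ the operator $\ad(u)$ lowers the finite grading of $\gh$ defined by $\p$. It is therefore nilpotent, of order bounded independently of $u$.

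\begin{definition}
Let $(\sigma,V)$ be a $P$-module with $\sigma(c)=k\cdot\id_V$. The \emph{generalized imaginary Verma module} of level $k$ is $\MM=U(\gh)\otimes_{U(P)}V$.
\end{definition}

We use the PBW theorem in the following form \cite[Chapter 2]{D}. The space $\C1\oplus\gh$ embeds in $U(\gh)$, multiplication $U(N)\otimes U(P)\to U(\gh)$ is bijective, and symmetrization $S(N)\to U(N)$ is an isomorphism of filtered vector spaces. In particular, $\MM=U(N)\otimes V$.


\section{Weyl algebras and local operators}
\label{sec2}

\subsection{The Lie algebra of local operators}

The Weyl algebra has generators $x_{\alpha,n}$ and $\partial_{x_{\alpha,n}}$, where $\alpha\in\Delta(\mathfrak{u})$ and $n\in\Z$. The only non-zero commutators among them come from $[\partial_{x_{\alpha,n}},x_{\alpha,n}]=1$, and they are taken to commute with $P$. Put
\begin{equation}
  a_\alpha(z)=\sum_{n\in\Z}\partial_{x_{\alpha,n}}z^{-n-1},\qquad
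  a^*_\alpha(z)=\sum_{n\in\Z}x_{\alpha,n}z^{n}.
\end{equation}
The Lie algebra $\Rloc$ of \cite{FKS} is spanned by the formal series
\begin{equation}\label{eq:local}
  \Res_{z=0}A(z)\,q(z)\,g(z)\,dz .
\end{equation}
Here $g(z)\in\C(\!(z)\!)$, $q(z)$ is a differential polynomial in the $a^*_\alpha(z)$, and $A(z)$ is $a_\alpha(z)$, $1$, $c$, or $h(z)$ with $h\in\p$. The generators $\partial_{x_{\alpha,n}}$ are kept on the left, and brackets are computed term by term.

We regard these series as functions on $N$. A map from $N$ to a vector space is \emph{homogeneous of degree $m$} if it is the restriction of an $m$-linear map to the diagonal. A \emph{formal map} is a formal sum of such maps, one for each $m\geq0$, and a \emph{polynomial map} is a finite sum. Identities between formal maps are read degree by degree, so no question of convergence arises. For a formal map $F$ and a polynomial map $\xi\colon N\to N$ put
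\[
  D_\xi F(u)=\frac{d}{ds}\Big|_{s=0}F(u+s\,\xi(u)).
\]
Symmetry of second derivatives gives $[D_\xi,D_\eta]=D_{D_\xi\eta-D_\eta\xi}$.

Let $u=\sum_\alpha f_\alpha\otimes u_\alpha(t)\in N$. The substitution $x_{\alpha,n}\mapsto[u]_{\alpha,n}$ turns $a^*_\alpha(z)$ into $u_\alpha(z)$, and hence $q(z)$ into a Laurent series $q_u(z)$. For $y\in N$ write $\underline{y}=\sum_{\alpha,n}[y]_{\alpha,n}\partial_{x_{\alpha,n}}$. Then
\begin{equation}\label{eq:res}
  \Res_{z=0}a_\alpha(z)g(z)\,dz=\underline{f_\alpha\otimes g},\qquad
  \Res_{z=0}h(z)g(z)\,dz=h\otimes g .
\end{equation}
Consequently every $X\in\Rloc$ has the form
\[
  X=\sum_{\alpha,n}\partial_{x_{\alpha,n}}[\xi(x)]_{\alpha,n}+\psi(x)
\]
with polynomial maps $\xi\colon N\to N$ and $\psi\colon N\to\C1\oplus P\subset U(P)$. The series and the pair of maps determine each other, since each coefficient of the series can be read off from points $u$ with finitely many non-zero coordinates. We write $X=(\xi,\psi)$.

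For functions $p,q$ of the variables $x_i=x_{\alpha,n}$, the Weyl relations give
\[
  [\partial_{x_i}p,q]=p\,\frac{\partial q}{\partial x_i},\qquad
  [\partial_{x_i}p,\partial_{x_j}q]=\partial_{x_j}\,p\,\frac{\partial q}{\partial x_i}-\partial_{x_i}\,q\,\frac{\partial p}{\partial x_j}.
\]
Thus the bracket of $\Rloc$ is the usual bracket of first order operators,
\begin{equation}\label{eq:Rbracket}
  [(\xi,\psi),(\eta,\chi)]=\big(D_\xi\eta-D_\eta\xi,\ D_\xi\chi-D_\eta\psi+[\psi,\chi]\big).
\end{equation}

\subsection{The Fock space}

The Fock space of a $P$-module $(\sigma,V)$ is
\[
  \FF=\Pol\Omega_\K(\ub^*)\otimes V=S(N)\otimes V,
\]
where the generators of $S(N)$ are written $\underline{y}$, $y\in N$. The element $\underline{y}$ acts by multiplication, $x_{\alpha,n}$ acts as the derivation $\underline{y}\mapsto-[y]_{\alpha,n}$, and $P$ acts on $V$. Hence $q(z)g(z)$ maps $S(N)$ into $S(N)\otimes\C(\!(z)\!)$. The element \eqref{eq:local} acts by applying $q(z)g(z)$ first and then taking the residue by \eqref{eq:res}. This is the action used in \cite{FKS}.

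Consider the formal map $E(u)=e^{-\underline{u}}$ from $N$ to $S(N)$. By polarization, the values of its homogeneous components span $S(N)$. We have $a^*_\alpha(z)E(u)=u_\alpha(z)E(u)$, and so $q(z)E(u)=q_u(z)E(u)$. Therefore $X=(\xi,\psi)$ acts by
\begin{equation}\label{eq:fock}
\begin{aligned}
  X\big(E(u)\otimes v\big)&=\underline{\xi(u)}\,E(u)\otimes v+E(u)\otimes\psi(u)v\\
  &=-D_\xi E(u)\otimes v+E(u)\otimes\psi(u)v .
\end{aligned}
\end{equation}
In particular, the operator depends only on $X$, and not on its expression through the elements \eqref{eq:local}.


\section{Generalized imaginary Verma modules}
\label{sec3}

\subsection{The geometric realization}

For $u\in N$ consider the unipotent operator $J(u)$ on $N$ and its inverse,
\[
  J(u)=\frac{\id-e^{-\ad(u)}}{\ad(u)},\qquad J(u)^{-1}=\frac{\ad(u)\,e^{\ad(u)}}{e^{\ad(u)}-\id}.
\]
Both are polynomials in $\ad(u)$. For $a\in\gh$ we define the polynomial maps
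\begin{equation}\label{eq:xipsi}
  \xi_a(u)=-J(u)^{-1}\big(e^{-\ad(u)}a\big)_N,\qquad \psi_a(u)=\big(e^{-\ad(u)}a\big)_P .
\end{equation}
We also put $u(z)=\sum_\alpha a^*_\alpha(z)f_\alpha$, and write $[b]_\alpha$ for the coefficient of $f_\alpha$ in $b\in\ub$.

\begin{theorem}\label{thm:embedding}
The formula
\begin{equation}\label{eq:pi}
  \pi(a)=\sum_{\alpha,n}\partial_{x_{\alpha,n}}[\xi_a(x)]_{\alpha,n}+\psi_a(x)
\end{equation}
defines an injective homomorphism of Lie algebras $\pi\colon\gh\to\Rloc$. It satisfies $\pi(c)=c$ and, for $a\in\g$,
\begin{multline}\label{eq:field}
  \pi(a(z))=-\sum_\alpha a_\alpha(z)\bigg[\frac{\ad(u(z))\,e^{\ad(u(z))}}{e^{\ad(u(z))}-\id}\big(e^{-\ad(u(z))}a\big)_{\ub}\bigg]_\alpha\\
  +\big(e^{-\ad(u(z))}a(z)\big)_\p-\bigg(\frac{e^{\ad(u(z))}-\id}{\ad(u(z))}\,\partial_zu(z),\,a\bigg)c .
\end{multline}
Here $\ad$ is the adjoint action of $\g$, and the middle term is obtained from $(e^{-\ad(u(z))}a)_\p$ by replacing each $h\in\p$ with $h(z)$. In particular,
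\begin{align}
  \pi(a(z))&=-\sum_\alpha a_\alpha(z)\bigg[\frac{\ad(u(z))}{e^{\ad(u(z))}-\id}\,a\bigg]_\alpha &&\text{for } a\in\ub,\label{eq:ubar}\\
  \pi(a(z))&=\sum_\alpha a_\alpha(z)\big[\ad(u(z))a\big]_\alpha+a(z) &&\text{for } a\in\mathfrak{l}.\label{eq:levi}
\end{align}
\end{theorem}

The proof uses the formal map $e^u=\sum_{m\geq0}u^m/m!$ from $N$ to $U(\gh)$.

\begin{lemma}\label{lem:exp}
For $a\in\gh$ and a polynomial map $\xi\colon N\to N$ we have
\[
  a\,e^u=e^u\,\big(e^{-\ad(u)}a\big),\qquad D_\xi e^u=e^u\,\big(J(u)\xi(u)\big).
\]
\end{lemma}

\begin{proof}
Right multiplication by $u$ is left multiplication by $u$ minus $\ad(u)$, and these two operators commute. Exponentiating gives the first formula. For constant $y\in N$ we then have
\[
  \frac{d}{ds}\big(e^{-su}D_ye^{su}\big)=e^{-su}\big(D_y(u\,e^{su})-u\,D_ye^{su}\big)=e^{-su}\,y\,e^{su}=e^{-s\ad(u)}y .
\]
In each degree this is a polynomial identity in $s$. Integrate it from $0$ to $1$ and put $y=\xi(u)$.
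\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
\emph{Locality.} Clearly $\pi(c)=c$. Let $b=a\otimes g$ with $a\in\g$ and $g\in\K$. Since $c$ is central, only the last of $j\geq1$ successive brackets with $u$ contributes a central term:
\[
  \ad(u)^jb=\ad_0(u)^jb+\Res_{t=0}\big(u',\ad_0(u)^{j-1}b\big)\,dt\;c .
\]
Multiply by $(-1)^j/j!$, sum over $j$ and use the invariance of the form. This gives
\[
  e^{-\ad(u)}b=e^{-\ad_0(u)}b-\Res_{t=0}\bigg(\frac{e^{\ad_0(u)}-\id}{\ad_0(u)}\,u',\,b\bigg)dt\;c .
\]
The operator $\ad_0(u)$ and the projections onto $\ub\otimes\K$ and $\p\otimes\K$ are $\K$-linear, and $\ad(u)=\ad_0(u)$ on $N$. By \eqref{eq:res}, therefore, $\pi(b)$ is the residue of $g(z)\,dz$ times the right hand side of \eqref{eq:field}. This proves \eqref{eq:field} and shows that $\pi(\gh)\subset\Rloc$.

For $a\in\ub\oplus\mathfrak{l}$ the central term vanishes by orthogonality. If $a\in\ub$, then $e^{-\ad(u)}b\in N$, which gives \eqref{eq:ubar}. If $a\in\mathfrak{l}$, then $e^{-\ad(u)}b=b-J(u)[u,b]$ with $[u,b]\in N$, which gives \eqref{eq:levi}.

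\emph{Commutation relations.} Let $X=(\xi,\psi)\in\Rloc$ act on formal maps $F\colon N\to U(\gh)$ by
\[
  \rho(X)F=D_\xi F-F\psi .
\]
This operator commutes with left multiplication by $\gh$. For $Y=(\eta,\chi)$ the Leibniz rule gives
\[
  \rho(X)\rho(Y)F=D_\xi D_\eta F-(D_\xi F)\chi-(D_\eta F)\psi-F\,D_\xi\chi+F\chi\psi ,
\]
so $[\rho(X),\rho(Y)]=\rho([X,Y])$ by \eqref{eq:Rbracket}. By Lemma \ref{lem:exp},
\[
  \rho(X)e^u=e^u\big(J(u)\xi(u)-\psi(u)\big).
\]
Since $e^u$ and $J(u)$ are invertible and $N\cap(\C1\oplus P)=0$, the formal map $\rho(X)e^u$ determines $X$. For $X=\pi(a)$ the expression in parentheses is $-e^{-\ad(u)}a$ by \eqref{eq:xipsi}. Lemma \ref{lem:exp} therefore gives
\begin{equation}\label{eq:key}
  \rho(\pi(a))\,e^u=-a\,e^u .
\end{equation}
For $a,b\in\gh$ it follows that $\rho(\pi(a))\rho(\pi(b))e^u=-b\,\rho(\pi(a))e^u=ba\,e^u$. Hence
\[
  \rho\big([\pi(a),\pi(b)]\big)e^u=-[a,b]\,e^u=\rho\big(\pi([a,b])\big)e^u ,
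\]
and so $[\pi(a),\pi(b)]=\pi([a,b])$. Finally, $\pi$ is injective because $a=\psi_a(0)-\xi_a(0)$.
\end{proof}

\subsection{The isomorphism with the Fock module}

\begin{theorem}\label{thm:iso}
Let $(\sigma,V)$ be any $P$-module with $\sigma(c)=k\cdot\id_V$. The operators $\pi(a)$ make $\FF=\Pol\Omega_\K(\ub^*)\otimes V$ a $\gh$-module of level $k$, and
\[
  \Phi\big(\underline{y_1}\cdots\underline{y_m}\otimes v\big)=\frac{(-1)^m}{m!}\sum_{\tau\in\mathfrak{S}_m}y_{\tau(1)}\cdots y_{\tau(m)}\otimes v
\]
defines an isomorphism of $\gh$-modules $\Phi\colon\FF\to\MM$.
\end{theorem}

\begin{proof}
By the PBW theorem $\Phi$ is a linear bijection, and $\Phi(E(u)\otimes v)=e^u\otimes v$. Being linear, $\Phi$ commutes with differentiation in $u$. Applying it to \eqref{eq:fock}, we get
\begin{equation}\label{eq:transfer}
  \Phi\big(X(E(u)\otimes v)\big)=-D_\xi e^u\otimes v+e^u\psi(u)\otimes v=-\big(\rho(X)e^u\big)\otimes v .
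\end{equation}
For $X=\pi(a)$ the right hand side is $a\,e^u\otimes v=a\,\Phi(E(u)\otimes v)$ by \eqref{eq:key}. The homogeneous components of the $E(u)\otimes v$ span $\FF$, so $\Phi\,\pi(a)=a\,\Phi$ on $\FF$. This proves both assertions.
\end{proof}

The inverse of $\Phi$ is the unique $\gh$-homomorphism that is the identity on $V=1\otimes V$, so it is the isomorphism considered in \cite{FKS}. Applying \eqref{eq:transfer} twice gives $\Phi(XY(E(u)\otimes v))=(\rho(Y)\rho(X)e^u)\otimes v$. Hence $\FF$ is in fact a module over the whole of $\Rloc$.

\subsection{Continuity}
\label{sec:top}

A module is called \emph{continuous} if its action map is jointly continuous. In \cite{FKS} the isomorphism is stated for continuous modules, but no topology on $\MM$ is specified. The discrete topology given there to $\Pol\Omega_\K(\ub^*)$ is not suitable: $f_\alpha\otimes t^n$ tends to $0$ as $n\to\infty$, while it sends $1\otimes v$ to $-\partial_{x_{\alpha,n}}\otimes v$, which is non-zero for $v\neq0$. We therefore supply the topologies. Nothing above depends on this subsection.

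Put $L_n=\g\otimes t^n\C[[t]]$ for $n>0$ and $L_n=\g\otimes t^n\C[[t]]\oplus\C c$ for $n\leq0$. These subspaces define the topology of $\gh$. They are preserved by the projections onto $N$ and $P$, the quotients $L_n/L_{n+1}$ are finite-dimensional, and $[L_m,L_n]\subset L_{m+n}$.

Give $\Rloc$ the topology of uniform convergence of $(\xi,\psi)$ on each $N\cap L_{-n}$, $n\in\N$. By \eqref{eq:xipsi}, if $a\in L_j$ and $u\in N\cap L_{-n}$, then $\xi_a(u)$ and $\psi_a(u)$ lie in $L_{j-dn}$, where $d$ depends only on $\g$ and $\p$. Since $a=\psi_a(0)-\xi_a(0)$, the embedding $\pi$ is a homeomorphism onto its image.

Now let $V$ be continuous, and let $M$ be either $\FF$ or $\MM$. Let $B_n\subset U(\gh)$ be the span of the products of at most $n$ elements of $L_{-n}$. For $n\in\N$ and an open subspace $W\subset V$ put
\[
  I_{n,W}=U(N)\big((N\cap L_n)V+W\big),\qquad Q_{n,W}=\{m\in M;\ B_nm\subset I_{n,W}\}.
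\]
The subspaces $Q_{n,W}$ decrease as $n$ grows and $W$ shrinks. We take them as a basis of neighbourhoods of $0$ in $M$.

\begin{proposition}\label{prop:top}
This topology is Hausdorff and induces the given topology on $V$. Both $\FF$ and $\MM$ are continuous $\gh$-modules, and $\Phi$ is a homeomorphism.
\end{proposition}

\begin{proof}
The definition uses only the module structure and the subspace $V$. So $\Phi$ is a homeomorphism, and we may take $M=U(N)\otimes V$.

Since $N\cap L_n$ is a subalgebra, the PBW theorem identifies the associated graded space of $M/I_{n,W}$ with $S\big(N/(N\cap L_n)\big)\otimes V/W$. The leading term of a non-zero $m\in M$ involves only finite-dimensional subspaces of $N$ and $V$, so it survives there for suitable $n$ and $W$. As $Q_{n,W}\subset I_{n,W}$, the topology is Hausdorff. We also see that $Q_{n,W}\cap V\subset W$.

Fix $n$, $W$ and $r\geq n$. Take a product, in any order, of at most $r$ elements of $L_{-r}$ and one marked element of $L_j$, where $j\geq0$. Split the factors along $N\oplus P$ and reorder them using commutators, putting the factor that involves the marked element last in its block. By induction on the number of factors, we obtain a sum of products
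\[
  y_1\cdots y_s\,p_1\cdots p_{s'},\qquad y_i\in N\cap L_{-r^2},\quad p_i\in P\cap L_{-r^2},\quad s+s'\leq r+1,
\]
in each of which $y_s$ or $p_{s'}$ lies in $L_{j-r^2}$.

The operators from $P\cap L_{-r^2}$ are equicontinuous on $V$. Indeed, any open subspace of $V$ contains $(P\cap L_i)W_1$ for some $i$ and some open $W_1$, and $P\cap L_{-r^2}$ is finite-dimensional modulo $L_i$. So there is an open subspace $W'\subset V$ that every product of at most $r$ such operators maps into $W$. Given $v\in V$, take $j$ so large that $j-r^2\geq n$ and $(P\cap L_{j-r^2})v\subset W'$. Then all the products above send $v$ into $I_{n,W}$. Since $M=U(N)V$ and $r$ is arbitrary, every $m\in M$ satisfies
\[
  L_j\,m\subset Q_{n,W}\quad\text{for all large } j .
\]
The same reordering without a marked element gives $W'\subset Q_{n,W}$, so $V$ keeps its topology.

Finally, $L_{-n}Q_{n+1,W}\subset Q_{n,W}$ by definition. Given $a\in\gh$ and $m\in M$, we may enlarge $n$ so that $a\in L_{-n}$. For $a'\in L_j$ with $j$ large and $m'\in Q_{n+1,W}$ we get
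\[
  (a+a')(m+m')-am=a'm+(a+a')m'\in Q_{n,W}.
\]
Thus the action is jointly continuous.
\end{proof}


\section{Imaginary Verma modules for $\widehat{\mathfrak{sl}}(2,\C)$}
\label{sec4}

Let $e,h,f$ be the standard basis of $\mathfrak{sl}(2,\C)$, with $(e,f)=1$, and let $\p=\C h\oplus\C e$. There is one pair of fields $a(z),a^*(z)$, and $u(z)=a^*(z)f$. The Lie algebra $N$ is commutative, so $J(u)=\id$. We have
\[
  e^{-\ad(u(z))}h=h-2a^*(z)f,\qquad e^{-\ad(u(z))}e=e+a^*(z)h-a^*(z)^2f .
\]
Theorem \ref{thm:embedding} gives
\begin{align*}
  \pi(f(z))&=-a(z),\\
  \pi(h(z))&=2a(z)a^*(z)+h(z),\\
  \pi(e(z))&=a(z)a^*(z)^2-\partial_za^*(z)\,c+a^*(z)h(z)+e(z),
\end{align*}
in agreement with \cite[Section 4.3]{FKS}. The isomorphism of Theorem \ref{thm:iso} sends $\partial_{x_{n_1}}\cdots\partial_{x_{n_m}}\otimes v$ to $(-1)^mf_{n_1}\cdots f_{n_m}\otimes v$.


\end{document}
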